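# Complete next-to-leading-power light-cone sum rules for the $B\to D\ell\nu_\ell$ form factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an operator representation of the tree-level vacuum-to-$B$-meson correlation function for $B\to D$ that is exact in $m_c$ and $m_b$. With $m_c\sim\lambda m_b$ and $\Lambda_{\rm QCD}\sim\lambda^2m_b$, we reduce it to light-cone distribution amplitudes completely through relative order $\lambda^3$, including four-particle terms, for axial and pseudoscalar interpolating currents. In the static limit we also obtain the two-particle terms at all powers. We show that the existing next-to-leading-power sum rule counts the spectator's transverse momentum twice and lacks a $1/m_b$ normalization term. In an exponential model the tree-level power correction to $f_+(0)$ changes from $-23\%$ to $-13\%$. The two currents, which give $0.92$ and $0.56$ at leading power, then give $0.79$ and $0.81$.

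## 1 Introduction

The $B\to D$ form factors are needed for the exclusive determination of $|V_{cb}|$ and for the Standard Model value of $R(D)$. Lattice QCD is most precise near zero recoil [1,2]. At large recoil, light-cone sum rules (LCSR) with $B$-meson distribution amplitudes (LCDAs) [3] provide independent information, and they remain an input to current fits [4].

Faller et al. [5] constructed the tree-level sum rules with a pseudoscalar current. Wang et al. [6] computed the one-loop correction for the axial current. Gubernari, Kokulu and van Dyk [7] included the LCDAs of ref. [8] up to twist four, with a static $b$ quark and without four-particle terms. The most extensive study of the next-to-leading power (NLP) is that of Gao et al. [9]. They add three contributions: higher-twist LCDAs, the expanded charm propagator, and the subleading heavy-quark current. The same scheme was later applied to $B\to\pi,K$ [10] and $B\to D^*$ [11]. In ref. [10], four-body effects are estimated by factorizing a quark condensate.

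Here we obtain all tree-level power corrections from one exact expression, so that none can be omitted or repeated. This gives three results beyond refs. [7,9–11].

- Eqs. (3.13) and (3.14) are complete through $O(\lambda^3)$ for both currents, with unfactorized four-particle terms.
- The first two contributions of ref. [9] overlap. Eq. (3.17) gives the discrepancy, which we confirm in a solvable case and in the local operator expansion.
- Eqs. (3.19) and (3.20) give the two-particle terms at every power in terms of $\phi^\pm$.

The tools are known: the operator form of background-field propagators [12] and the light-front elimination of half the quark field [13]. Four-particle terms in the light-cone expansion of a massless propagator were found by Balitsky and Braun [14]. The spectator's transverse momentum was studied with equations of motion (EOM) in refs. [15,16].

Section 2 derives the exact representation and section 3 reduces it to LCDAs. Section 4 illustrates the size of the effects, and section 5 summarizes. The integrals used in section 4 are listed in the appendix.

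## 2 The correlation function at tree level

### 2.1 General framework

We write
$$\langle D(p)|\bar c\gamma_\mu b|\bar B\rangle=f_+(p_B+p)_\mu+f_-q_\mu,\qquad f_0=f_++\frac{q^2f_-}{m_B^2-m_D^2},$$
with $p_B=m_Bv$ and $q=p_B-p$. The light-like vectors $n,\bar n$ obey $n+\bar n=2v$, and $p_\perp=0$. We abbreviate $m=m_c$ and count, as in ref. [9],
$$E=n\cdot p\sim m_b,\qquad m\sim\lambda m_b,\qquad y=\bar n\cdot p\sim\omega_c=\frac{m^2}{E}\sim\bar\Lambda=m_B-m_b\sim\lambda^2m_b .$$
The correlation function is
$$i\int d^4x\,e^{ip\cdot x}\langle0|T\{\bar q\Gamma c(x),\bar c\gamma_\mu b(0)\}|\bar B\rangle=-iF\,(\Pi_{\bar n}\bar n_\mu+\Pi_nn_\mu).\tag{2.1}$$
The superscripts $A$ and $P$ will denote $\Gamma=\slashed n\gamma_5$ and $\Gamma=-2\gamma_5$.

We split the QCD field exactly as $b=e^{-im_bv\cdot x}(h+H)$, with $\slashed vh=h$ and $\slashed vH=-H$. The state is the physical $B$ meson, so the $1/m_b$ terms of the heavy-quark Lagrangian are contained in the LCDAs. Define
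$$K_\mu=\bar\Lambda v_\mu-iD_\mu,\qquad \kappa=\bar n\cdot K=K^0-K^3,\qquad K^+=n\cdot K=K^0+K^3 .$$
Then $[K_\mu,K_\nu]=iG_{\mu\nu}$, where $G$ includes the coupling. Repeated indices $i=1,2$ are summed, so $\slashed K_\perp=-K^i\gamma^i$. For $X$ built from $K$ and Dirac matrices, let
$$\langle X\rangle=\frac iF\langle0|\bar q\gamma_5X\,h|\bar B\rangle,\qquad\langle1\rangle=1 .$$
The second equation defines $F$. A subscript, as in $\langle X\rangle_H$, replaces $h$ by another field.

### 2.2 Exact operator representation

In a tree diagram the large momentum flows only along the charm line that joins the two currents. All other lines are soft. The tree-level correlator is therefore given by the charm propagator in the soft gluon field. Translating $\bar q$ to the origin turns the left side of (2.1) into
$$-\langle0|\bar q\,\Gamma\,S\,\gamma_\mu(h+H)|\bar B\rangle,\qquad S=(\slashed p-\slashed K-m)^{-1}.$$

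To find $S$, write $(\slashed p-\slashed K-m)(\xi+\eta)=s$ with $\slashed{\bar n}\xi=\slashed n\eta=0$, and set $\ell=E-K^+$. The two light-front projections are
$$\ell\,\eta=\tfrac12\slashed n s+(m-\slashed K_\perp)\tfrac12\slashed n\xi,\qquad (y-\kappa)\tfrac12\slashed n\xi-(m+\slashed K_\perp)\eta=\tfrac14\slashed n\slashed{\bar n}s .$$
Eliminating $\eta$ gives
$$\slashed nS=\mathcal R\,T,\qquad 2S=L\,\mathcal R\,T+\ell^{-1}\slashed n,$$
where
$$\begin{aligned}\mathcal R^{-1}&=y-\kappa-(m+\slashed K_\perp)\,\ell^{-1}(m-\slashed K_\perp),\\ T&=\tfrac12\slashed n\slashed{\bar n}+(m+\slashed K_\perp)\ell^{-1}\slashed n,\qquad L=\tfrac12\slashed{\bar n}+\ell^{-1}(m-\slashed K_\perp).\end{aligned}\tag{2.2}$$

The transverse part of $\gamma_\mu$ drops out by rotation invariance about the 3-axis. We also have $\slashed n\slashed{\bar n}h=2\slashed nh$, $\slashed{\bar n}\slashed nh=2\slashed{\bar n}h$ and $\slashed n\slashed{\bar n}H=-2\slashed nH$. Hence
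$$\Pi^A_{\bar n}=\langle\mathcal R\slashed n\rangle_{h+H},\qquad \Pi^A_n=\langle\mathcal R(m+\slashed K_\perp)\ell^{-1}\slashed n\rangle_{h-H}.\tag{2.3}$$
The functions $\Pi^P_{\bar n,n}$ follow by $\mathcal R\to L\mathcal R$, apart from a $y$-independent term that does not enter the sum rule. No power expansion has been made so far.

### 2.3 Distribution amplitudes and operator identities

The operator $e^{-iz\kappa}$ separates the fields along $\bar n$ and supplies the Wilson line. With $\Gamma_+=\slashed{\bar n}$ and $\Gamma_-=\slashed n$, the usual two- and three-particle LCDAs are therefore defined by
$$\langle f(\kappa)\Gamma_\pm\rangle=\int d\omega\,f(\omega)\phi^\pm(\omega),\qquad \langle f(\kappa)\,\mathcal G\,g(\kappa)\Gamma_\pm\rangle=\int d\omega\,d\xi\,f(\omega)g(\omega+\xi)\,\rho_\pm(\omega,\xi).$$
The insertions that we need are the definite-twist projections of ref. [8]:

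| $\mathcal G$ | $\rho_\pm$ | for $\Gamma_+$ | for $\Gamma_-$ |
|---|---|---|---|
| $M=[K^+,\kappa]$ | $2\psi_\pm$ | $2\psi_4$ | $2\psi_5$ |
| $\Sigma=\frac12\gamma^i\gamma^j[K^i,K^j]$ | $\sigma_\pm$ | $\tilde\psi_4$ | $-\tilde\psi_5$ |
| $[\slashed K_\perp,\kappa]$ | $2\eta_\pm$ | $2\phi_3$ | $2\phi_4$ |
| $[\slashed K_\perp,K^+]$ | $2\bar\eta_\pm$ | $2\phi_5$ | $2\phi_6$ |

Two pairs of four-particle LCDAs also occur. The first, $\zeta_\pm(\omega,\xi)$, is the function $\rho_\pm$ for
$$J=[K^\nu,[K_\nu,\kappa]]=\bar n^\rho D^\nu G_{\nu\rho}=-g_s^2T^a\textstyle\sum_{q'}\bar q'\slashed{\bar n}T^aq' .$$
The second is defined with $C^i=[K^i,\kappa]$:
$$-\langle f_1(\kappa)C^if_2(\kappa)C^if_3(\kappa)\Gamma_\pm\rangle=\int d\omega\,d\xi_1d\xi_2\,f_1(\omega)f_2(\omega+\xi_1)f_3(\omega+\xi_1+\xi_2)\,\theta_\pm .$$

With $\Delta(\omega)=y-\omega_c-\omega$ and $\bar u=1-u$, we use one symbol for all convolutions:
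$$[f]_k=\int\frac{d\omega\,f}{\Delta(\omega)^k},\qquad \int d\omega\,d\xi\int_0^1\frac{du\,f}{\Delta(\omega+u\xi)^k},\qquad \int d\omega\,d\xi_1d\xi_2\int_0^1du\int_0^u\frac{dw\,f}{\Delta(\omega+u\xi_1+w\xi_2)^k},$$
according to whether the LCDA in $f$ has one, two or three arguments. We also define
$$\chi(\omega)=\int_0^\omega(\phi^--\phi^+),\qquad g_1^\pm(\omega)=\int_0^\omega d\omega'\,\big[2(\bar\Lambda-\omega')\phi^\pm\pm\chi\big].\tag{2.4}$$
In the notation of ref. [9], $g_1^\pm=4\hat g_B^\pm$.

The reduction uses two identities. The first is the heavy-quark EOM,
$$K^+h=(2\bar\Lambda-\kappa)h+O(\Lambda_{\rm QCD}^2/m_b)\,h.\tag{2.5}$$
We apply it only in terms that are already $O(\lambda^2)$.

The second expresses that the $B$ meson has spin zero. Let $\delta_i$ be an infinitesimal rotation in the $(3,i)$ plane, acting on both $K$ and $\gamma$:
$$\delta_i\kappa=K^i,\qquad\delta_iK^j=\delta^{ij}K^3,\qquad\delta_i\Gamma_\pm=\pm\gamma^i,\qquad\delta_i\gamma^j=\delta^{ij}\gamma^3 .$$
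Since $2\gamma^3=\slashed n-\slashed{\bar n}$, $\gamma^i\gamma^i=-2$ and $(\slashed n+\slashed{\bar n})h=2h$, we have
$$\langle\delta_iX\rangle=0,\qquad\delta_i(\gamma^i\Gamma_\pm)\,h=(\slashed n-\slashed{\bar n})h.\tag{2.6}$$

## 3 Power corrections at tree level

### 3.1 Expansion of the charm propagator

Let $R=(y-\omega_c-\kappa)^{-1}$. Then $\partial_yR=-R^2$, $\delta_iR=RK^iR$, and $[X,R]=R[X,\kappa]R$. Using $\slashed K_\perp^2=-K^iK^i+\Sigma$ in (2.2) gives
$$\mathcal R=R+R\left(\frac{\omega_cK^++K^iK^i-\Sigma}{E}+\frac m{E^2}[\slashed K_\perp,K^+]\right)R+O(\lambda^4).\tag{3.1}$$
Here and below, orders are counted relative to the leading term $a_\pm=\langle R\Gamma_\pm\rangle=[\phi^\pm]_1$.

We commute $K^+$ to the right, apply (2.5), and combine denominators with a Feynman parameter:
$$\begin{aligned}
d_\pm&=\langle RK^+\Gamma_\pm\rangle=[(2\bar\Lambda-\omega)\phi^\pm]_1,\\
c'&=\langle K^+R\Gamma_-\rangle=d_-+2[\psi_5]_2,\\
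k_\pm&=\langle RK^+R\Gamma_\pm\rangle=\langle(R^2K^++R^2MR)\Gamma_\pm\rangle=[(2\bar\Lambda-\omega)\phi^\pm]_2+4[\bar u\psi_\pm]_3,\\
e_\pm&=\langle R[\slashed K_\perp,K^+]R\Gamma_\pm\rangle=2[\bar\eta_\pm]_2 .
\end{aligned}\tag{3.2}$$

### 3.2 Transverse-momentum terms

It remains to find $b_\pm=\langle R\slashed K_\perp\Gamma_\pm\rangle$ and $t_\pm=\langle R(K^iK^i-\Sigma)R\Gamma_\pm\rangle$.

Eq. (2.6) with $X=R\gamma^i\Gamma_\pm$ gives
$$\langle R\slashed K_\perp R\Gamma_\pm\rangle=[\phi^--\phi^+]_1=-[\chi]_2.\tag{3.3}$$
Moreover,
$$\partial_yb_\pm=-\langle R\slashed K_\perp R\Gamma_\pm\rangle+\langle R^2[\slashed K_\perp,\kappa]R\Gamma_\pm\rangle=[\chi]_2+4[\bar u\eta_\pm]_3 .$$
All these functions vanish for $|y|\to\infty$, so
$$b_\pm=-[\chi]_1-2[\bar u\eta_\pm]_2.\tag{3.4}$$
One more commutator gives
$$c=-\langle\slashed K_\perp R\Gamma_-\rangle=-b_--2[\phi_4]_2=[\chi]_1-2[u\phi_4]_2.\tag{3.5}$$

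Next take $X=RK^iR\Gamma_\pm$ in (2.6):
$$2\langle RK^iRK^iR\Gamma_\pm\rangle+\langle R(K^+-\kappa)R\Gamma_\pm\rangle\mp\langle R\slashed K_\perp R\rangle=0 .$$
The last matrix element is the average of (3.3) over the two signs. With (3.2) and (2.4),
$$-2\langle RK^iRK^iR\Gamma_\pm\rangle=\partial_y[g_1^\pm]_2+\langle R^2MR\Gamma_\pm\rangle.\tag{3.6}$$

We need a different ordering of the operators. The double commutator can be written in two ways:
$$[K^i,[K^i,R]]=K^iK^iR+RK^iK^i-2K^iRK^i=2RC^iRC^iR+R[K^i,C^i]R .$$
Multiplying by $R$ on both sides gives
$$\partial_y(RK^iK^iR)=-2RK^iRK^iR-2R^2C^iRC^iR^2-R^2[K^i,C^i]R^2.\tag{3.7}$$
The light-cone decomposition of $J$ gives $[K^i,C^i]=\frac12[\kappa,M]-J$. Also, $R^2[\kappa,M]R^2=R^2MR-RMR^2$.

Insert these relations and (3.6) into (3.7). The terms with $M$ combine into $\frac12(R^2MR+RMR^2)=-\frac12\partial_y(RMR)$. Thus
$$\partial_y\langle RK^iK^iR\Gamma_\pm\rangle=\partial_y[g_1^\pm]_2-\partial_y[\psi_\pm]_2+6[u\bar u\zeta_\pm]_4+48[\bar uw\theta_\pm]_5 .$$
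Integrating and adding the $\Sigma$ term, we obtain
$$t_\pm=[g_1^\pm]_2-[\psi_\pm+\sigma_\pm]_2+z_\pm,\tag{3.8}$$
with the four-particle contribution
$$z_\pm=-2[u\bar u\zeta_\pm]_3-12[\bar uw\theta_\pm]_4.\tag{3.9}$$

### 3.3 Expansion of the bottom-quark field

The Dirac equation gives $H=-(\slashed K-\slashed v\,v\cdot K)h/(2m_b)+O(1/m_b^2)$. With (2.5), this implies
$$\slashed nH=\frac{1}{2m_b}(\slashed K_\perp-\bar\Lambda+\kappa)\slashed nh .$$
The matrix elements $h_-=\langle R\slashed n\rangle_H$ and $h_+=\langle\frac12\slashed{\bar n}R\slashed n\rangle_H$ are therefore
$$h_\pm=-\frac1{2m_b}\Big(\pm b_\pm+[(\bar\Lambda-\omega)\phi^\pm]_1\Big).\tag{3.10}$$

The field $H$ also contributes to the decay constant. For a massless spectator the light-quark EOM reads $\langle\slashed KX\rangle=0$. It gives $\langle\slashed v\rangle_H=\langle\slashed K-\bar\Lambda\rangle/(2m_b)=-\bar\Lambda/(2m_b)$, and hence the known relation [17]
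$$F=f_Bm_B\left(1+\frac{\bar\Lambda}{2m_b}+O(\lambda^4)\right).\tag{3.11}$$
This factor must accompany (3.10) whenever the physical $f_B$ is used.

### 3.4 Sum rules for the form factors

Define
$$S_\pm=a_\pm+\frac{\omega_ck_\pm+t_\pm}E\mp\frac m{E^2}e_\pm.\tag{3.12}$$
By (3.1), $S_-=\langle\mathcal R\slashed n\rangle$ and $S_+=\langle\frac12\slashed{\bar n}\mathcal R\slashed n\rangle$ up to $O(\lambda^4)$. The sign of $e_+$ arises because $\slashed{\bar n}$ anticommutes with $\slashed K_\perp$.

Expanding $\ell^{-1}=1/E+K^+/E^2+\dots$ in (2.3) now gives our main result. For the axial current,
$$\boxed{\begin{aligned}\Pi^A_{\bar n}&=S_-+h_-,\\ \Pi^A_n&=\frac mE\Big(S_--h_-+\frac{d_-}E\Big)+\frac{b_-}E.\end{aligned}}\tag{3.13}$$
For the pseudoscalar current,
$$\boxed{\begin{aligned}\Pi^P_{\bar n}&=S_++h_++\frac mE(S_-+h_-)+\frac cE+\frac{m\,c'}{E^2},\\ \Pi^P_n&=\frac mE\Big(\Pi^P_{\bar n}-2h_++\frac{d_+}E\Big)-\frac{b_+}E+\frac{m\,b_-}{E^2}.\end{aligned}}\tag{3.14}$$
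Every omitted tree-level term is $O(\lambda^4)$. The light-quark EOM was not used for these four formulas, so they also hold for $B_s\to D_s$.

Borel transformation and continuum subtraction, denoted by $\mathcal B$, act as
$$\frac1{\Delta(\omega)^k}\to\frac{W^{(k-1)}(\omega)}{(k-1)!},\qquad W(\omega)=\theta(\omega_s-\omega_c-\omega)\,e^{-(\omega+\omega_c)/\omega_M},$$
where $\omega_s=s_0/E$ and $\omega_M=M_{\rm Borel}^2/E$.

The $D$-meson pole lies at $y_D=m_D^2/E$, where $q^2=(m_B-E)(m_B-y_D)$. Its residue is proportional to
$$[f_+(m_B+E)+f_-(m_B-E)]\,\bar n_\mu+[f_+(m_B+y_D)+f_-(m_B-y_D)]\,n_\mu .$$
Solving for the form factors gives
$$\begin{aligned}f_+&=\mathcal N\,\frac{(m_B-y_D)\mathcal B\Pi_{\bar n}-(m_B-E)\mathcal B\Pi_n}{m_B(E-y_D)},\\ f_0&=\mathcal N\,\frac{(m_B-y_D)\mathcal B\Pi_{\bar n}+(m_B-E)\mathcal B\Pi_n}{m_B^2-m_D^2},\end{aligned}\tag{3.15}$$
with
$$\mathcal N^A=\frac F{f_D}e^{y_D/\omega_M},\qquad\mathcal N^P=\frac{mE}{2m_D^2}\,\mathcal N^A.\tag{3.16}$$
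At $q^2=0$ one has $E=m_B$ and $f_+=f_0$ exactly. The leading-power radiative corrections of ref. [6] can be added to (3.13) unchanged.

### 3.5 Comparison with the existing NLP result

Several terms agree with ref. [9]. The light-quark EOM gives $\langle\slashed K_\perp R\Gamma_-\rangle=-\langle K^+R\Gamma_+\rangle$, and so
$$b_-=-d_+-2[\psi_4+\phi_4]_2 .$$
Equating this to (3.4) reproduces one of the relations of ref. [15]. In this form, $b_-/E$ is the $O(\lambda^2)$ coefficient of $n_\mu$ in ref. [9], and $h_-$ is their heavy-quark term.

The coefficient of $\bar n_\mu$ does not agree. Let $k^+=2\bar\Lambda-\omega$. After multiplication by $E$, their higher-twist and propagator contributions (sections 3.1 and 3.2 of ref. [9]) read
$$\begin{aligned}{\rm HT}&=[g_1^-]_2-2\omega_c[g_1^-]_3+[\tilde\psi_5-\psi_5]_2+4\omega_c[\bar u\psi_5]_3+\frac mEe_-,\\ {\rm CE}&=[(\omega+\omega_c)k^+\phi^-]_2+4y[\bar u\psi_5]_3-2[\bar u\psi_5]_2 .\end{aligned}$$
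Subtracting (3.13) from their result leaves
$$E\,\big(\Pi^{[9]}_{\bar n}-\Pi^A_{\bar n}\big)=[\omega k^+\phi^-]_2-2\omega_c[g_1^-]_3+4y[\bar u\psi_5]_3-2[\bar u\psi_5]_2-z_-.\tag{3.17}$$
Two independent tests show that (3.13) is the correct expression.

**A free spectator.** Replace the meson by a static quark and a free massless antiquark of energy $\bar\Lambda$. All gluonic LCDAs vanish, and $\phi^-=k^+/(2\bar\Lambda^2)$, $\phi^+=\omega/(2\bar\Lambda^2)$ for $0<\omega<2\bar\Lambda$ [15]. The antiquark has $k_T^2=\omega k^+$, so the ordinary propagator gives
$$\Pi^A_{\bar n}=\int\frac{d\omega\,\phi^-}{y-\omega-\dfrac{m^2+\omega k^+}{E-k^+}}=[\phi^-]_1+\frac{[(\omega+\omega_c)k^+\phi^-]_2}E+O(\lambda^4).$$
Eq. (2.4) gives $g_1^-=\omega k^+\phi^-$, so (3.13) reproduces this result. The term CE also reproduces it by itself, and adding HT spoils the agreement. For $m=0$, HT + CE is exactly twice the correct value.

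The reason is that both terms expand the same matrix element. HT describes $k_T^2$ by the off-light-cone amplitude $g_1^-$. CE describes it again by setting $k^2=0$, which replaces $k_T^2$ by $\omega k^+$.

**The local expansion in QCD.** We use the tree-level moments [18]
$$\begin{gathered}\int\omega\phi^+=\tfrac43\bar\Lambda,\qquad\int\omega\phi^-=\tfrac23\bar\Lambda,\\ \int\omega^2\phi^+=2\bar\Lambda^2+\tfrac23\lambda_E^2+\tfrac13\lambda_H^2,\qquad\int\omega^2\phi^-=\tfrac23\bar\Lambda^2+\tfrac13\lambda_H^2 .\end{gathered}$$
The amplitudes $\psi_5$, $\tilde\psi_5$ and $\phi_5$ integrate to $-\lambda_E^2/3$, $-\lambda_H^2/3$ and $(\lambda_E^2+\lambda_H^2)/3$.

For $m=0$, the term of order $1/(Ey^2)$ in $\langle\mathcal R\slashed n\rangle$ has coefficient $-\langle\slashed K_\perp^2\slashed n\rangle$. Applying the light-quark EOM twice, without using section 3.2, gives
$$-\langle\slashed K_\perp^2\slashed n\rangle=-\langle K^+\slashed K_\perp\slashed{\bar n}\rangle=\langle\kappa K^+\slashed n\rangle+\langle[\slashed K_\perp,K^+]\slashed{\bar n}\rangle=\tfrac13(2\bar\Lambda^2+2\lambda_E^2+\lambda_H^2).\tag{3.18}$$
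Eq. (3.8) gives
$$\int g_1^-+\int(\tilde\psi_5-\psi_5)=\tfrac13(2\bar\Lambda^2+\lambda_E^2+2\lambda_H^2)+\tfrac13(\lambda_E^2-\lambda_H^2),$$
which is the same. HT + CE exceeds this value by $(2\bar\Lambda^2-\lambda_E^2-\lambda_H^2)/3$.

Ref. [9] also omits the factor in (3.11) and drops $y_D$ from the Lorentz structures of the residue. Both are $O(\lambda^2)$ effects.

### 3.6 Two-particle terms at all powers

Now take the static limit and work modulo matrix elements that contain an explicit field strength. The components of $K$ then commute, and (2.5) sets $K^3=\bar\Lambda-\kappa$. With $k_T^2=K^iK^i$, define
$$\langle k_T^{2j}f(\kappa)\Gamma_\pm\rangle=\int g_j^\pm f,\qquad\langle k_T^{2j}f(\kappa)\slashed K_\perp\Gamma_\pm\rangle=-\int\chi_jf .$$
Apply (2.6) to $X=k_T^{2j}f\gamma^i\Gamma_\pm$ and to $X=K^ik_T^{2j}f\Gamma_\pm$. This gives
$$\begin{aligned}\int\big[\chi_jf'+2j(\bar\Lambda-\omega)\chi_{j-1}f+(g_j^--g_j^+)f\big]&=0,\\ \int\big[g_{j+1}^\pm f'+2(j+1)(\bar\Lambda-\omega)g_j^\pm f\pm\chi_jf\big]&=0 .\end{aligned}$$
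The first equation is the same for both signs, so by induction $\chi_j$ does not depend on the sign. All these distributions vanish for $\omega<0$. Starting from $g_0^\pm=\phi^\pm$, we therefore have
$$\begin{aligned}\chi_j&=\int_0^\omega d\omega'\big[2j(\bar\Lambda-\omega')\chi_{j-1}+g_j^--g_j^+\big],\\ g^\pm_{j+1}&=\int_0^\omega d\omega'\big[2(j+1)(\bar\Lambda-\omega')g_j^\pm\pm\chi_j\big].\end{aligned}\tag{3.19}$$

In the same approximation, $\ell=E-2\bar\Lambda+\omega$ and $\mathcal R=(\mathcal D-k_T^2/\ell)^{-1}$, where $\mathcal D=y-\omega-m^2/\ell$. Expanding (2.3) in $k_T^2$ yields
$$\begin{pmatrix}\Pi^A_{\bar n}\\ \Pi^A_n\\ \Pi^P_{\bar n}\\ \Pi^P_n\end{pmatrix}_{\!\rm 2p}=\sum_{j\ge0}\int\frac{d\omega}{\ell^j\mathcal D^{j+1}}\begin{pmatrix}g_j^-\\ (mg_j^--\chi_j)/\ell\\ g_j^++(mg_j^-+\chi_j)/\ell\\ (mg_j^++\chi_j)/\ell+(m^2g_j^-+g_{j+1}^-)/\ell^2\end{pmatrix}.\tag{3.20}$$

This equation holds order by order in $\lambda$ for the spectral densities in $y$, which is all that the sum rule needs. The term with index $j$ starts at order $\lambda^{2j}$ or higher. The separation from multi-particle terms is defined by the use of (2.5), as it is for $\hat g_B^\pm$ in ref. [9]. We have not reduced the multi-particle terms beyond $O(\lambda^3)$.

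## 4 Numerical study

### 4.1 Input parameters

The following numbers are hand evaluations at one parameter point, with $q^2=0$. They show the size of the effects and carry no error analysis.

From ref. [9] we take $m_B=5.279$, $m_D=1.865$, $m_c=1.288$, $f_B=0.190$, $f_D=0.212$ and $\lambda_B=\omega_0=0.35$, all in GeV. We also take their $M^2_{\rm Borel}=4.5\ {\rm GeV}^2$ and $s_0=6\ {\rm GeV}^2$.

We use the exponential model [8,9,18] with $\bar\Lambda=\frac32\omega_0$ and $m_b=m_B-\bar\Lambda$. We choose $\lambda_E^2=\lambda_H^2=\frac32\omega_0^2$, which satisfies the EOM constraint $2\lambda_E^2+\lambda_H^2=2\bar\Lambda^2$ of this model. In units $\omega_0=1$,
$$\phi^-=e^{-\omega},\qquad\phi^+=\chi=\omega e^{-\omega},\qquad g_1^-=3\omega e^{-\omega},\qquad g_1^+=2\omega^2e^{-\omega},$$
$$\{\psi_4,\ \psi_5,\ \phi_4,\ \phi_5\}=\{\tfrac12\omega\xi,\ -\tfrac12\xi,\ \tfrac12\xi^2,\ \omega\}\,e^{-\omega-\xi}.$$
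In addition, $\tilde\psi_{4,5}=\psi_{4,5}$ and $\phi_3=\phi_6=0$. The model has no four-particle amplitudes, so $z_\pm=0$.

### 4.2 Results

Inserting the integrals of the appendix into (3.13)–(3.16) gives the following tree-level values.

| | axial | pseudoscalar |
|---|---|---|
| $f_+(0)$, leading power | 0.92 | 0.56 |
| $f_+(0)$, through $O(\lambda)$ | 0.92 | 0.77 |
| $f_+(0)$, through $O(\lambda^3)$ | **0.79** | **0.81** |
| $f_+(0)$, NLP formulas of ref. [9] | 0.71 | – |
| $f_-(0)/f_+(0)$, through $O(\lambda^3)$ | $-0.61$ | $-0.60$ |

The axial power correction is $-13\%$, whereas the formulas of ref. [9] give $-23\%$. Eqs. (3.17) and (3.11) each account for about $0.04$ of the difference in $f_+(0)$. The two sum rules start from different LCDAs at leading power, yet their complete results agree to $3\%$. The two-particle $O(\lambda^4)$ terms in (3.20) lower the axial value by a further $2\%$.

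Ref. [9] finds $f_+(0)=0.552(216)$ with radiative corrections included. Applying the two shifts to this number gives a central value of about $0.63$. This is only an estimate, because their LCDA parameters and scales differ somewhat from ours. The lattice value is $0.664(34)$ [2].

The ratio $f_-/f_+$ controls the scalar contribution to $R(D)$. The lattice points of ref. [1] give about $-0.51$, nearly constant for $8.5<q^2<11.7\ {\rm GeV}^2$. The LCSR table of ref. [9] implies about $-0.78$ near $q^2=0$. Our value is closer to the lattice, but it contains no radiative corrections. A change of $0.15$ GeV in $m_c$ would move it by roughly $0.08$.

## 5 Summary

We have derived an exact operator form of the tree-level $B\to D$ correlator and reduced it completely through $O(\lambda^3)$ for two interpolating currents. The result includes the four-particle terms, and in the static limit its two-particle part extends to all powers.

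The higher-twist and propagator contributions of ref. [9] cannot be added, and eq. (3.13) replaces their sum. Setting $m=0$ gives the corresponding result for $B\to\pi,K$. Since refs. [10,11] list the same two contributions separately, their NLP terms should be re-examined.

We have not repeated the global fit and claim no new value of $|V_{cb}|$ or $R(D)$. The uncertainty of the LCSR normalization due to $\lambda_B$ is not reduced. The next theoretical steps are the one-loop corrections to the $m_c/E$ terms and to the pseudoscalar sum rule, and an estimate of $\zeta_\pm$ and $\theta_\pm$.

## Appendix: Integrals for the exponential model

We set $\omega_0=1$ and remove the common factor $e^{-\omega_c/\omega_M}$. The parameters are
$$\begin{gathered}1/E=0.0663,\qquad m/E=0.2440,\qquad\omega_c=0.898,\qquad1/(2m_b)=0.0368,\\ x_s=\omega_s-\omega_c=2.350,\qquad\beta=1/\omega_M=0.4106,\qquad s=1+\beta,\qquad Z=sx_s=3.314 .\end{gathered}$$
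The moments $I_j=\int_0^{x_s}dx\,x^je^{-sx}$ are $I_0=0.6831$, $I_1=0.4237$ and $I_2=0.4585$.

Three-particle terms are divided differences of $W$. The only non-elementary integral is
$$\int_0^\infty\frac{d\xi}\xi\,e^{-\xi}\,[W(x+\xi)-W(x)]=-W(x)\,\big[\ln s+E_1(s(x_s-x))\big].$$
With $\Lambda_Z=\ln Z+\gamma_E$, its moments with the weights $-e^{-x}$ and $-xe^{-x}$ are
$$\begin{aligned}U_0&=I_0\ln s+\frac{E_1(Z)+e^{-Z}\Lambda_Z}{s}=0.2870,\\ U_1&=I_1\ln s+\frac{E_1(Z)+e^{-Z}[(1+Z)\Lambda_Z-Z]}{s^2}=0.2296 .\end{aligned}$$

The Borel-transformed building blocks are:

| | $-$ | $+$ |
|---|---|---|
| $a$ | $I_0$ | $I_1$ |
| $d$ | $3I_0-I_1$ | $3I_1-I_2$ |
| $k$ | $-(3-x_s)e^{-Z}-\beta d_--1+I_0+U_0$ | $-x_s(3-x_s)e^{-Z}-\beta d_++I_0-I_1-U_1$ |
| $t$ | $3I_1-3I_0$ | $\frac32I_2-3I_1$ |
| $b$ | $I_0-2I_1$ | $-I_1$ |
| $e$ | $0$ | $-2U_1$ |

In addition, $c=2I_1-\frac12I_2$ and $c'=4I_0-2I_1$. These give $S_-=0.589$, $S_+=0.371$, $h_-=-0.028$ and $h_+=0.009$, and then
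$$(\mathcal B\Pi^A_{\bar n},\ \mathcal B\Pi^A_n,\ \mathcal B\Pi^P_{\bar n},\ \mathcal B\Pi^P_n)=(0.560,\ 0.166,\ 0.588,\ 0.178).$$

At $q^2=0$, $f_+^A=1.343\times1.055\times\mathcal B\Pi^A_{\bar n}$, where the second factor comes from (3.11). The pseudoscalar sum rule has an extra factor $0.978$. With $r=m_D/m_B$,
$$\frac{f_-}{f_+}=\frac{2\,\mathcal B\Pi_n/\mathcal B\Pi_{\bar n}-1-r^2}{1-r^2}.$$
In (3.17), the first term gives $-0.389$, the second gives $-0.155$, and the $\psi_5$ terms together give $+0.064$.

## References

1. Fermilab Lattice and MILC collaborations, arXiv:1503.07237.
2. H. Na et al. (HPQCD), arXiv:1505.03925.
3. A. Khodjamirian, T. Mannel and N. Offen, hep-ph/0504091; F. De Fazio, T. Feldmann and T. Hurth, hep-ph/0504088.
4. W.-S. Fang et al., arXiv:2606.17138; X.-W. Chen et al., arXiv:2608.24332.
5. S. Faller, A. Khodjamirian, C. Klein and T. Mannel, arXiv:0809.0222.
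6. Y.-M. Wang, Y.-B. Wei, Y.-L. Shen and C.-D. Lü, arXiv:1701.06810.
7. N. Gubernari, A. Kokulu and D. van Dyk, arXiv:1811.00983.
8. V. M. Braun, Y. Ji and A. N. Manashov, arXiv:1703.02446.
9. J. Gao, T. Huber, Y. Ji, C. Wang, Y.-M. Wang and Y.-B. Wei, arXiv:2112.12674.
10. B.-Y. Cui, Y.-K. Huang, Y.-L. Shen, C. Wang and Y.-M. Wang, arXiv:2212.11624.
11. B.-Y. Cui, Y.-K. Huang, Y.-M. Wang and X.-C. Zhao, arXiv:2301.12391.
12. V. A. Novikov, M. A. Shifman, A. I. Vainshtein and V. I. Zakharov, Fortsch. Phys. 32 (1984) 585.
13. J. B. Kogut and D. E. Soper, Phys. Rev. D 1 (1970) 2901; M. Beneke and T. Feldmann, hep-ph/0211358; A. K. Leibovich, Z. Ligeti and M. B. Wise, hep-ph/0303099.
14. I. I. Balitsky and V. M. Braun, Nucl. Phys. B 311 (1989) 541.
15. H. Kawamura, J. Kodaira, C.-F. Qiao and K. Tanaka, hep-ph/0109181 and hep-ph/0112174.
16. T. Huang, C.-F. Qiao and X.-G. Wu, hep-ph/0507270.
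17. M. Neubert, Phys. Rev. D 46 (1992) 1076.
18. A. G. Grozin and M. Neubert, hep-ph/9607366.
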